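\documentclass[12pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage[round]{natbib}
\usepackage{titlesec}
\titleformat{\section}[block]{\large\normalfont\filcenter}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\normalfont\bfseries\filright}{\thesubsection.}{.5em}{}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\size}[1]{\langle#1\rangle}

\begin{document}
\title{Diversity in Choice, One Swap at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Echenique, Mekonnen, and Yenmez characterize the $r$-targeting Schur choice rule by three axioms on efficiency, diversity, and revealed priority. We give a short, self-contained proof of their theorem. The axioms say that no swap of two students improves the admitted class, and one counting inequality shows that only one class has this property. The proof uses no structure theory for the set of most diverse classes, no matroids, and no theorem on majorization. The optimality and path independence of the rule follow in a paragraph each.
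\end{abstract}

\newpage

\section{Introduction}

A school that wants its students to resemble a target population must still decide which individuals to admit. \citet{EMY24}, henceforth EMY, propose that it restrict attention to a \emph{frontier} of maximally diverse classes, defined through majorization, and choose among them greedily by priority. Their main theorem characterizes this \emph{Schur choice rule} by three axioms. The rule refers to the whole frontier, whereas the axioms mention only the size of the class and the effect of swapping one student for another. This suggests a question: how much must one know about the frontier to prove the theorem?

We show that one needs little more than its definition. The idea is to compare two arbitrary classes of equal size. If the first has more students of type $i$ and the second has more of type $j$, let them trade a type-$i$ student for a type-$j$ student. The effects on the diversity of the two classes have a nonnegative sum, because the target cancels. Either one class becomes more diverse, or neither changes in diversity and one of them receives the student of higher priority. Thus one of the two classes can be improved by a swap.

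\textbf{The proof has three steps.} First, the effect of a swap on diversity is given by the sign of one number (Lemma~\ref{lem:gain}). Second, the trade just described is available for any two distinct classes of equal size (Lemma~\ref{lem:trade}). Third, no swap improves the class chosen by the Schur rule, so it is the only such class (Lemma~\ref{lem:unique}). The characterization is then a matter of reading the axioms.

The same lemmas give the other two theorems of EMY, on optimality and path independence. All three theorems are theirs, and we prove them under their hypotheses and with their numbering. Our contribution is the proof, which relies on no cited result.

\subsection{Related Literature}

EMY prove the characterization by first describing the frontier. They translate diversity into majorization using \citet{HLP}. They then show that frontier distributions are permutations of each other after a shift, that they solve a least-squares problem, that they dominate all other feasible distributions of their size, that every such other distribution has a local improvement, and that frontier classes have an exchange property (their Lemmas 4--6 and 8). Optimality further uses the matroid theorem of \citet{Gale}, and path independence uses comparative statics of the frontier (their Lemma 7). None of these steps is needed here. We keep their idea of extending revealed priority to a ranking, their use of squared distance, and their direct check that the greedy rule respects priority in diversity-neutral swaps.

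Two later papers by the same authors are closest to this one. \citet{EMY26b} redevelop the theory of the frontier: it maximizes a class of diversity indices, has exchange and local-improvement properties, and is described by reserves and quotas. \citet{EMY26a} give a revealed-priority characterization for abstract preferences over classes, under an upper-bound property and a maximizer property that make the frontier the set of bases of a matroid. Their diversity axiom is global. To recover Theorem~\ref{thm:main} by that route, one must verify both properties and show that local maximality implies global maximality. Our Definition~\ref{def:settled} combines their no-justified-envy axiom with local maximality, and we work with this condition alone.

The inequality behind Lemma~\ref{lem:trade} is not new. It is the exchange inequality of discrete convex analysis for a separable quadratic function \citep{Murota}. The conclusion of the lemma is a fixed-size form of the ordinal exchange condition of \citet{MS03}, called ordinal concavity by \citet{HKYY} and \citet{YHKY}. Optimality tests by unit transfers go back to \citet{Gross}, and \citet{FM22} develop them for least majorized integer vectors. Deriving substitutability from an exchange property, as we do for Theorem~\ref{thm:pi}, follows \citet{EFT} and \citet{HKYY}. Our simplification is to apply the inequality to sets of students, with priority already breaking ties. It then gives uniqueness at once, without passing through the frontier.

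\section{Model}\label{sec:model}

\subsection{Preliminaries}

For $x\in\mathbb R^n$, the \emph{size} of $x$ is $\size{x}\coloneqq\sum_i x_i$, and $\chi_i$ is the $i$-th unit vector. Weak inequalities between vectors are coordinatewise, and $y>x$ means $y\ge x$ and $y\neq x$. We abbreviate $A\setminus\{a\}$ to $A-a$ and $A\cup\{b\}$ to $A+b$.

\subsection{Setup}

The model is that of EMY. Each student in a finite set $\cS$ has exactly one type in $\{1,\dots,n\}$. The \emph{distribution} $\xi(A)\in\mathbb Z_+^n$ of $A\subseteq\cS$ counts its students of each type. The school has $q\geq 1$ seats and a \emph{target} $r\in\mathbb R_+^n$ with $\size{r}=1$. A \emph{priority ranking} is a strict linear order $P$ on $\cS$, with $a\mathrel{P}b$ meaning that $a$ ranks above $b$. A \emph{choice rule} $C$ assigns to each applicant set $S\subseteq\cS$ a subset $C(S)\subseteq S$ of at most $q$ students.

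\section{Diversity and Swaps}\label{sec:swaps}

Call $d_i(x)\coloneqq x_i-\size{x}r_i$ the \emph{surplus} of type $i$ in $x$.

\begin{definition}\label{def:diverse}
An \emph{$r$-targeting Robin Hood transfer} replaces $x\in\mathbb R_+^n$ by $x-\delta\chi_i+\delta\chi_j\in\mathbb R_+^n$, where $0\le\delta\le d_i(x)-d_j(x)$. We write $y\unrhd_r x$, and call $y$ \emph{more $r$-diverse} than $x$, when finitely many such transfers lead from $x$ to $y$. We write $y\rhd_r x$ when $y\unrhd_r x$ holds and $x\unrhd_r y$ fails.\footnote{\citet{EMY26b} let the transfers pass through vectors with negative coordinates. Our proofs apply unchanged under that convention.}
\end{definition}

By construction, $\unrhd_r$ is reflexive and transitive, and it relates only vectors of the same size.

A \emph{swap} replaces a set $A$ by $A-a+b$, where $a\in A$ and $b\notin A$. If $a$ has type $i$ and $b$ has type $j$, the \emph{gain} of the swap is
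\begin{equation}\label{eq:gain}
g(A,a,b)\coloneqq\bigl(\xi_i(A-a)-|A|r_i\bigr)-\bigl(\xi_j(A-a)-|A|r_j\bigr).
\end{equation}
The gain compares the two types, net of their targets, among the students who stay. It is zero when $i=j$.

\begin{lemma}\label{lem:gain}
Let $A'=A-a+b$ be a swap with gain $g$. Then
\[
\xi(A')\unrhd_r\xi(A)\iff g\ge0,
\qquad\text{and}\qquad
\xi(A)\unrhd_r\xi(A')\iff g\le0.
\]
\end{lemma}

Although $\unrhd_r$ is incomplete, it therefore ranks every swap. Diversity strictly rises if $g>0$, strictly falls if $g<0$, and stays the same if $g=0$.

\section{School Choice Rules and Settled Sets}\label{sec:choice}

We first recall the axioms and the rule of EMY. For a choice rule $C$, consider the swaps $C(S)-a+b$ with $S\subseteq\cS$, $a\in C(S)$, and $b\in S\setminus C(S)$. Write $a\mathrel{R_C}b$, and say that $a$ has \emph{revealed priority} over $b$, if for some such swap the relation $\xi(C(S))\rhd_r\xi(C(S)-a+b)$ fails.

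\begin{axiom}[Non-wastefulness]\label{ax:1}
Every $S\subseteq\cS$ satisfies $|C(S)|=\min\{q,|S|\}$.
\end{axiom}

\begin{axiom}[Promoting $r$-targeting diversity]\label{ax:2}
No such swap satisfies $\xi(C(S)-a+b)\rhd_r\xi(C(S))$.
\end{axiom}

\begin{axiom}[$r$-targeting Schur-revealed preference]\label{ax:3}
The relation $R_C$ has no cycle.
\end{axiom}

The \emph{budget set} and the \emph{frontier} of $x\in\mathbb Z_+^n$ are
\begin{align*}
B(x)&\coloneqq\{y\in\mathbb Z_+^n: y\le x,\ \size{y}\le q\},\\
F_r(x)&\coloneqq\{y\in B(x):\text{no $z\in B(x)$ has $z>y$ or $z\rhd_r y$}\}.
\end{align*}

\begin{quote}
\textbf{The $r$-targeting Schur choice rule $C_r^P$.} Given $S$, begin with nobody admitted and examine the applicants from highest to lowest priority under $P$. Admit an applicant exactly when she and the students already admitted have a distribution that is at most some $y\in F_r(\xi(S))$. The students admitted at the end form $C^P_r(S)$.
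\end{quote}

\begin{theorem}[EMY]\label{thm:main}
The choice rules that satisfy Axioms \ref{ax:1}--\ref{ax:3} are exactly the rules $C^P_r$, as $P$ ranges over the priority rankings on $\cS$.
\end{theorem}

The proof shows that both sides of this equivalence describe the following property.

\begin{definition}\label{def:settled}
Fix $P$. The swap $A-a+b$ \emph{improves} $A$ if its gain is positive, or if its gain is zero and $b\mathrel{P}a$. A set $A\subseteq S$ is \emph{$P$-settled in $S$} if $|A|=\min\{q,|S|\}$ and no swap with $b\in S\setminus A$ improves it.
\end{definition}

The next lemma is the trade described in the Introduction. It concerns arbitrary sets of equal size.

\begin{lemma}\label{lem:trade}
Fix $P$, and let $|A|=|A'|$ and $b\in A'\setminus A$. For some $a\in A\setminus A'$, either $A-a+b$ improves $A$ or $A'-b+a$ improves $A'$.
\end{lemma}

\begin{lemma}\label{lem:unique}
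For every $P$ and $S$, the set $C^P_r(S)$ is the unique $P$-settled set in $S$.
\end{lemma}

By Lemma~\ref{lem:gain}, the axioms hold exactly when some ranking $P$ makes every chosen set $P$-settled. Lemma~\ref{lem:unique} then gives Theorem~\ref{thm:main}. The Appendix has the details.

Lemma~\ref{lem:unique} also shows that the Schur outcome is reached from any non-wasteful class by making improving swaps in any order. This yields the optimality of the rule. Say that $A$ \emph{$P$-priority dominates} a different set $A'$ if $|A|\ge|A'|$ and, for each $k\le|A'|$, the $k$-th best student of $A$ ranks weakly above the $k$-th best student of $A'$.

\begin{theorem}[EMY]\label{thm:merit}
Let $P$ be a priority ranking, $C$ a choice rule, and $S$ an applicant set with $C(S)\ne C^P_r(S)$. At least one of the following holds:
\begin{enumerate}[label=$(\roman*)$, itemsep=0pt]
\item $C^P_r(S)$ has more students than $C(S)$;
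\item $\xi(C^P_r(S))\rhd_r\xi(C(S))$;
\item $C^P_r(S)$ $P$-priority dominates $C(S)$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $q=4$ and $r=(1/2,3/8,1/8)$. Applicants $s_1,\dots,s_6$, listed from highest to lowest priority, have types $1,1,1,2,3,2$. Start from $\{s_1,s_2,s_3,s_4\}$. Replacing $s_3$ by $s_6$ has gain $1/2$, so it is an improvement. Replacing $s_6$ by $s_5$ then has gain zero, and is an improvement by priority. No swap improves the resulting set $\{s_1,s_2,s_4,s_5\}$. It is therefore the Schur outcome, and we have found it without computing the frontier.
\end{example}

\section{Two-sided Markets}\label{sec:markets}

The use of the Schur rule in deferred acceptance rests on path independence. This also follows from Lemma~\ref{lem:trade}, because the two sets in that lemma may be chosen from different applicant pools.

\begin{theorem}[EMY]\label{thm:pi}
For every $P$, the rule $C^P_r$ is path independent: all $S,S'\subseteq\cS$ satisfy $C^P_r(S\cup S')=C^P_r\bigl(C^P_r(S)\cup S'\bigr)$.
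\end{theorem}

\section{Conclusion}

The Schur rule selects the only non-wasteful class that no swap improves. Its characterization, its optimality, and its path independence all follow from this description and from the trade that proves it. Neither mentions the frontier, whose finer structure is of independent interest but is not required for these results.

\newpage
\appendix
\section{Appendix}

\subsection{Proofs of Section~\ref{sec:swaps}}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Let $a$ have type $i$ and $b$ have type $j$, and put $x=\xi(A)$ and $y=\xi(A')$. If $i=j$, then $x=y$ and $g=0$. Otherwise $y=x-\chi_i+\chi_j$ and $g=d_i(x)-d_j(x)-1$. If $g\ge0$, then $\delta=1$ is a permitted transfer, so $y\unrhd_r x$.

For the converse, let $Q(z)\coloneqq\sum_k d_k(z)^2$. For any $z$, any $\delta$, and any types $k\neq l$,
\[
Q(z)-Q(z-\delta\chi_k+\delta\chi_l)=2\delta\bigl(d_k(z)-d_l(z)-\delta\bigr).
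\]
Hence no Robin Hood transfer raises $Q$, and $y\unrhd_r x$ implies $0\le Q(x)-Q(y)=2g$.

The second equivalence is the first one applied to the reverse swap, whose gain is $-g$ because $A'-b=A-a$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:choice}}

\begin{proof}[Proof of Lemma~\ref{lem:trade}]
Let $b$ have type $j$. If some $a\in A\setminus A'$ has type $j$, choose it; both swaps then have gain zero. Otherwise $\xi_j(A')>\xi_j(A)$. Since $|A|=|A'|$, some other type $i$ has $\xi_i(A)>\xi_i(A')$, and we choose $a\in A\setminus A'$ of type $i$. The target terms in \eqref{eq:gain} cancel, leaving
\[
g(A,a,b)+g(A',b,a)=\bigl(\xi_i(A)-\xi_i(A')-1\bigr)+\bigl(\xi_j(A')-\xi_j(A)-1\bigr)\ge0 .
\]
In either case, one gain is positive or both are zero. If both are zero, the swap that brings in the higher ranked of $a$ and $b$ is an improvement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
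By Lemma~\ref{lem:trade}, two distinct sets cannot both be $P$-settled in $S$. It remains to show that $A\coloneqq C^P_r(S)$ is $P$-settled.

Put $m=\min\{q,|S|\}$ and $F=F_r(\xi(S))$. A vector in $B(\xi(S))$ can be enlarged within that set exactly when its size is below $m$. So $F$ consists of the $\rhd_r$-maximal vectors of size $m$ in $B(\xi(S))$, and it is nonempty by finiteness. The rule therefore ensures that $\xi(A)\le y$ for some $y\in F$. For $b\in S\setminus A$, let $A_b$ be the set of students in $A$ who rank above $b$. Since $b$ was rejected,
\begin{equation}\label{eq:reject}
\text{no $z\in F$ satisfies }\xi(A_b+b)\le z.
\end{equation}

If $\xi_j(A)<y_j$ for some $j$, then some $b\in S\setminus A$ has type $j$, and $\xi(A_b+b)\le\xi(A+b)\le y$, contrary to \eqref{eq:reject}. Hence $\xi(A)=y\in F$. In particular $|A|=m$, and by Lemma~\ref{lem:gain} no swap with $b\in S\setminus A$ has positive gain.

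If such a swap $A-a+b$ has gain zero, its distribution is as diverse as $y$ by Lemma~\ref{lem:gain}, and so also lies in $F$. Then $b\mathrel{P}a$ would give $A_b+b\subseteq A-a+b$, contrary to \eqref{eq:reject}. Thus no swap improves $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the swaps $C(S)-a+b$ with $S\subseteq\cS$, $a\in C(S)$, and $b\in S\setminus C(S)$. By Lemma~\ref{lem:gain}, Axiom~\ref{ax:2} says that none has positive gain, and $a\mathrel{R_C}b$ says that one involving $a$ and $b$ has nonnegative gain. A relation on a finite set is acyclic exactly when it is contained in a strict linear order. So Axiom~\ref{ax:3} says that, for some $P$, every one of these swaps with nonnegative gain has $a\mathrel{P}b$.

The three axioms therefore hold if and only if, for some $P$, the set $C(S)$ is $P$-settled in $S$ for every $S$. By Lemma~\ref{lem:unique}, this means that $C=C^P_r$.
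\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:merit}]
If $(i)$ fails, then $|C(S)|=\min\{q,|S|\}$. Starting from $C(S)$, make improving swaps within $S$ for as long as possible. Each swap either strictly raises diversity, or preserves diversity and replaces a student by a higher ranked one. Hence no set recurs, and by Lemma~\ref{lem:unique} the process ends at $C^P_r(S)$. If some swap had positive gain, then $(ii)$ holds by transitivity. Otherwise every swap replaced a student by a higher ranked one. Such a replacement weakly raises the $k$-th best student for every $k$, so $(iii)$ holds.
\end{proof}

\subsection{Proofs of Section~\ref{sec:markets}}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
Write $C=C^P_r$ and $T=S\cup S'$. We first show that $C(T)\cap S\subseteq C(S)$. If $|S|\le q$, then $C(S)=S$ and this is clear. Otherwise $|C(S)|=|C(T)|=q$. For a student $b\in (C(T)\cap S)\setminus C(S)$, Lemma~\ref{lem:trade} would give a swap that improves $C(S)$ within $S$ or improves $C(T)$ within $T$. Both are excluded by Lemma~\ref{lem:unique}.

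Consequently $U\coloneqq C(S)\cup S'$ satisfies $C(T)\subseteq U\subseteq T$. These inclusions give $|C(T)|=\min\{q,|U|\}$, and every swap available in $U$ is available in $T$. So $C(T)$ is $P$-settled in $U$, and Lemma~\ref{lem:unique} gives $C(T)=C(U)$.
\end{proof}

\end{document}
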